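\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\image}{\operatorname{image}}
\newcommand{\ann}{\operatorname{ann}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Vanishing of Bockstein cohomology]
{A short proof of the asymptotic vanishing of Bockstein cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Noetherian local ring, $M$ a Cohen-Macaulay $A$-module of
dimension $d$ and $I$ an ideal of definition for $M$. Puthenpurakal proved that
for $d \geq 2$ and $n \gg 0$ the Bockstein cohomology $BH^i(G_{I^n}(M))$ is zero
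for $i = 0,1$, and under further hypotheses also for $i = 2$. We give a short and
elementary proof that it is zero for every $i < d$, with no further hypotheses.
If $I$ has reduction number $r$, every positive $n \geq r-1$ will do.
\end{abstract}

\maketitle

\section*{Introduction}
Let $(A,\m)$ be a Noetherian local ring, $M$ a finitely generated Cohen-Macaulay
$A$-module of dimension $d \geq 1$, and $I \subseteq \m$ an ideal such that $M/IM$
has finite length. The associated graded module
$G_I(M) = \bigoplus_{j \geq 0} I^jM/I^{j+1}M$ can have non-zero local cohomology
below degree $d$, and this can persist when $I$ is replaced by its powers.
Puthenpurakal \cite{PuB} observed that the Bockstein operators make these local
cohomology modules into a complex, and that the cohomology $BH^i(G_I(M))$ of this
complex vanishes more readily.

His asymptotic vanishing theorem \cite[Theorem 5.1]{PuB} gives
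$BH^i(G_{I^n}(M)) = 0$ for $i \leq 1$ and $n \gg 0$, provided $d \geq 2$. He reaches
$i = 2$ in special situations: when $d = 3$ and the Hilbert coefficient $e_2$ is
extremal, when $d \geq 3$ and a cohomological condition holds modulo a superficial
element, and when $d \geq 3$, $M = A$ and $I$ is normal
\cite[Theorems 6.1, 6.2, 7.1]{PuB}. These proofs cut down by superficial elements,
use Ratliff-Rush closures and the results of \cite{Pu5}, and examine the Bockstein
operators one graded component at a time.

In Theorem \ref{asymp} we show that
\[
BH^i(G_{I^n}(M)) = 0 \quad \text{for all } i < d \text{ and all } n \gg 0,
\]
with an explicit bound on $n$. This contains the four theorems just mentioned. The
proof rests on one observation. Let $J$ be a minimal reduction of $I$, with
$I^{r+1} = JI^r$ and $r \geq 1$. Then the natural surjection
$M/I^{j+r-1}M \rt M/I^jM$ factors through $M/J^{j-1}IM$, and the direct sum of the
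latter modules has no local cohomology below degree $d$. Besides formal properties
of local cohomology, we need only the existence of reductions and Rees's theorem on
regular sequences.

The remaining vanishing theorem announced in the introduction of \cite{PuB} is not
asymptotic. It says that $BH^i(G_\m(A)) = 0$ for $i < 3$ if $A$ is Cohen-Macaulay of
dimension three and $e_2 = e_1 - e_0 + 1 = 3$; see \cite[Theorem 8.1]{PuB}. In
Theorem \ref{chi} the same factorization gives this in every dimension $d \geq 2$ and
for every value of $e_2$.

Several of our tools come from earlier work. The module $\bigoplus_j M/I^{j+1}M$, the
exact sequence \eqref{fund} and the passage to Veronese submodules are from
\cite{Pu5}, and are also the setting of \cite{PuB}. Proposition \ref{chase} is a
standard property of the Bockstein exact couple; cf.\ \cite{Br}. The closest argument
to ours that we know is in \cite[Section 5]{PuM}. There the same diagram chase is
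applied in very negative degrees, after factoring a map through a free module, to
show that certain Bockstein cohomology modules have finite length. The filtration
$\{J^{j-1}I\}$ and its good depth are familiar from the theory of Sally modules
\cite{Vas}, \cite{RV}. What we add is the factorization through this filtration and
its consequences. No result of \cite{Pu5}, \cite{PuB} or \cite{PuM} is assumed.

The paper has four sections. Section one contains the definitions and a criterion for
vanishing. Section two contains the factorization, and section three the main
theorem. Section four, which the main theorem does not use, treats the case
$e_2 = e_1 - e_0 + 1$.

\section{Bockstein cohomology}
We keep $A$, $M$, $I$ and $d$ as in the introduction. As we are only concerned with
vanishing, we omit degree shifts.

\begin{s}\emph{The Bockstein operators.}
Put $u = t^{-1}$ and $I^j = A$ for $j \leq 0$. Then
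$\R = \bigoplus_{j \in \Z} I^jMt^j \subseteq M[t,u]$ is a module over the extended
Rees ring $A[It,u]$, and $G = G_I(M) = \R/u\R$. Write $H^i(-)$ for local cohomology
with respect to the ideal generated by $It$. The \emph{Bockstein operator}
$\beta^i \colon H^i(G) \rt H^{i+1}(G)$ is the connecting map of
\[
0 \rt G \xrightarrow{\,u\,} \R/u^2\R \rt G \rt 0,
\]
and $BH^i(G) = \ker \beta^i/\image \beta^{i-1}$. Here $H^{-1} = 0$.
\end{s}

\begin{s}\emph{The module $W_I$.}
Consider the $A[It,u]$-module
\[
W_I = M[t,u]/\R = \bigoplus_{j \geq 1} (M/I^jM)\,t^j.
\]
(It is $L^I(M)(-1)$ in the notation of \cite{Pu5}.) Multiplication by $u$ on $W_I$ is
surjective, with kernel $t\R/\R$. So there is an exact sequence
\begin{equation}\label{fund}
0 \rt G \xrightarrow{\,\iota\,} W_I \xrightarrow{\,u\,} W_I \rt 0,
\qquad \iota(a + u\R) = ta + \R.
\end{equation}
Let $\iota^i = H^i(\iota)$, and let $\delta^i \colon H^i(W_I) \rt H^{i+1}(G)$ be the
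connecting map.
\end{s}

\begin{proposition}\label{chase}
If $u$ kills $H^{i-1}(W_I)$ and $H^i(W_I)$, then $BH^i(G) = 0$.
\end{proposition}
\begin{proof}
The commutative diagram
\[
\begin{CD}
0 @>>> G @>{u}>> \R/u^2\R @>>> G @>>> 0 \\
@. @| @VV{t^2}V @VV{\iota}V @. \\
0 @>>> G @>{\iota}>> W_I @>{u}>> W_I @>>> 0
\end{CD}
\]
shows that $\beta^k = \delta^k \iota^k$ for all $k$. By the hypothesis and the long
exact sequence of \eqref{fund}, $\delta^i$ is injective and $\iota^{i-1}$ is
surjective. Hence
\[
\ker \beta^i = \ker \iota^i = \image \delta^{i-1} = \image \beta^{i-1}. \qedhere
\]
\end{proof}

\section{Annihilating the local cohomology of $W_I$}
In this section $J = (x_1,\ldots,x_d) \subseteq I$ is a reduction of $I$ generated by
$d$ elements. Thus $I^{r+1} = JI^r$ for some $r \geq 1$.

\begin{s}\label{cech}
The ideals of $A[It,u]$ generated by $It$ and by $Jt$ have the same radical. So
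$H^i(-)$ is the cohomology of the \v{C}ech complex on $x_1t,\ldots,x_dt$. We use this
description to define $H^i(-)$ on all $A[Jt]$-modules.
\end{s}

\begin{s}
The elements $x_1,\ldots,x_d$ are a system of parameters for $M$, and hence an
$M$-regular sequence. Rees's theorem \cite[Theorem 1.1.8]{BH} then says that
\begin{equation}\label{rees}
\bigoplus_{j \geq 0} J^jM/J^j\q M \cong (M/\q M)[X_1,\ldots,X_d]
\end{equation}
for $\q = J$, with $x_kt$ acting as $X_k$. Tensoring with $A/\q$ gives \eqref{rees}
for every ideal $\q$ with $J \subseteq \q \subseteq \m$. The variables form a regular
sequence on this module, so its $H^i$ is zero for $i < d$.
\end{s}

\begin{proposition}\label{kill}
Let $c \geq 0$ be such that $I^{j+c}M \subseteq J^{j-1}IM$ for all $j \geq 1$. Then
$u^cH^i(W_I) = 0$ for all $i < d$.
\end{proposition}
\begin{proof}
Fix $i < d$. By \eqref{rees} we have $H^i(G_J(M)) = 0$, so \eqref{fund} for the ideal
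$J$ shows that $u$ is injective on $H^i(W_J)$. But each element of $W_J$, and
therefore each element of $H^i(W_J)$, is killed by a power of $u$. Thus
$H^i(W_J) = 0$.

Now consider the $A[Jt]$-modules
\[
F = \bigoplus_{j \leq 0} Mt^j \oplus \bigoplus_{j \geq 1} J^{j-1}IMt^j
\qquad \text{and} \qquad V = M[t,u]/F.
\]
The surjections $M/J^jIM \rt M/J^jM$ give an exact sequence of $A[Jt]$-modules
\[
0 \rt \bigoplus_{j \geq 0} J^jM/J^jIM \rt V \rt W_J \rt 0.
\]
Using \eqref{rees} with $\q = I$, we get $H^i(V) = 0$.

By hypothesis $u^c\R \subseteq F \subseteq \R$. So multiplication by $u^c$ on $W_I$
factors as
\[
W_I \xrightarrow{\,u^c\,} V \rt W_I,
\]
and hence it is zero on $H^i(W_I)$.
\end{proof}

\section{Asymptotic vanishing}

\begin{theorem}\label{asymp}
Let $(A,\m)$ be a Noetherian local ring, $M$ a Cohen-Macaulay $A$-module of dimension
$d \geq 1$ and $I$ an ideal of definition for $M$. Then for all $n \gg 0$,
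\[
BH^i(G_{I^n}(M)) = 0 \quad \text{for all } i < d.
\]
If $I^{r+1} = JI^r$, where $r \geq 1$ and $J = (x_1,\ldots,x_d) \subseteq I$, then this
holds for every positive integer $n \geq r-1$.
\end{theorem}
\begin{proof}
Replacing $A$ by $A/\ann M$ does not change the Bockstein complexes, and their
formation commutes with the faithfully flat extension $A \rt A[X]_{\m A[X]}$. After
these two steps $\dim A = d$, the residue field is infinite and $I$ is $\m$-primary,
so $I$ has a reduction generated by $d$ elements \cite[Section 4.6]{BH}. It is
therefore enough to prove the second assertion.

For $j \geq 1$ we have $I^{j+r-1} = J^{j-1}I^r \subseteq J^{j-1}I$. As $n \geq r-1$,
Proposition \ref{kill} gives $u^nH^i(W_I) = 0$ for $i < d$.

The substitution $t \mapsto t^n$ identifies $W_{I^n}$ with the part of $W_I$ in degrees
divisible by $n$, and turns $u$ into $u^n$. Since $(x_1^n,\ldots,x_d^n)$ is a reduction
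of $I^n$, the local cohomology of both modules is then computed by the \v{C}ech complex
on $(x_1t)^n,\ldots,(x_dt)^n$; see \ref{cech}. So $H^i(W_{I^n})$ is the part of
$H^i(W_I)$ in degrees divisible by $n$, with $u$ acting as $u^n$. Thus
$uH^i(W_{I^n}) = 0$ for all $i < d$. Now apply Proposition \ref{chase} to $I^n$.
\end{proof}

\begin{remark}
The range $i < d$ cannot be enlarged, because $BH^d(G)$ is never zero. To see this we
may again assume that $J$ exists. We have $\beta^d = 0$ and
$\image \beta^{d-1} \subseteq \ker \iota^d$. So if $BH^d(G) = 0$, then $\iota^d = 0$.
Hence $u$ is injective on $H^d(W_I)$, which forces $H^d(W_I) = 0$. As $H^d$ is right
exact, the surjections $W_I \rt V \rt W_J$ of Proposition \ref{kill} give
$H^d(W_J) = 0$. Together with $H^{d-1}(W_J) = 0$ this yields $H^d(G_J(M)) = 0$,
contradicting \eqref{rees}.
\end{remark}

\section{The case $e_2 = e_1 - e_0 + 1$}
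In this section $M = A$ and $I = \m$. We write $\ell(-)$ for length. The Hilbert
coefficients $e_i = e_i(A)$ are defined by
$\ell(A/\m^{j+1}) = \sum_{i=0}^d (-1)^i e_i \binom{j+d-i}{d-i}$ for $j \gg 0$.

\begin{theorem}\label{chi}
Suppose $A$ is Cohen-Macaulay of dimension $d \geq 2$ and $e_2 = e_1 - e_0 + 1$. Then
$BH^i(G_\m(A)) = 0$ for all $i < d$.
\end{theorem}

Passing to $A[X]_{\m A[X]}$ preserves the $e_i$, so we assume that $A/\m$ is infinite.
Fix a reduction $J = (x_1,\ldots,x_d)$ of $\m$.

\begin{s}\label{facts}
We use two classical facts about Hilbert coefficients.

(a) Let $d = 2$. Put $\wt{\m^j} = \bigcup_{k \geq 1} (\m^{j+k} : \m^k)$ and
$\sigma_j = \ell(\wt{\m^{j+1}}/J\wt{\m^j})$. Then $e_1 = \sum_{j \geq 0} \sigma_j$ and
$e_2 = \sum_{j \geq 1} j\sigma_j$; see \cite[Theorem 3]{It}.

(b) Let $x \in \m$ be superficial, that is, suppose its class in $\m/\m^2$ lies in no
associated prime of $G_\m(A)$ other than $G_\m(A)_+$. Then $e_i(A/(x)) = e_i(A)$ for
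$i \leq d-1$; see \cite[Proposition 1.2]{RV}.
\end{s}

\begin{proposition}\label{contain}
Under the hypotheses of Theorem \ref{chi}, $\m^{j+2} \subseteq J^j\m$ for all
$j \geq 0$.
\end{proposition}
\begin{proof}
We use induction on $d$. The case $d = 2$ is a known computation; cf.\
\cite[Proposition 4.4]{Pu6}. As $\sigma_0 = \ell(\m/J) = e_0 - 1$, fact
\ref{facts}(a) gives
\[
0 = e_2 - e_1 + e_0 - 1 = \sum_{j \geq 2} (j-1)\sigma_j.
\]
So $\sigma_j = 0$ for $j \geq 2$, and hence
$\m^{j+2} \subseteq \wt{\m^{j+2}} = J^j\wt{\m^2} \subseteq J^j\m$ for $j \geq 0$.

Let $d \geq 3$, and suppose that $a \in \m^{j+2} \setminus J^j\m$. Take the largest
$p \leq j$ with $a \in J^p$. Put $\q = J$ if $p < j$, and $\q = \m$ if $p = j$. In both
cases $J^j\m \subseteq J^p\q$ and $a \notin J^p\q$. By \eqref{rees}, the class of $a$
in $J^p/J^p\q$ is a non-zero form $f$ of degree $p$ in $S = (A/\q)[X_1,\ldots,X_d]$.

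Let $x \in J \setminus \m J$ be superficial, let $\lambda_x \in S_1 = J/J\q$ be its
class, and put $B = A/(x)$. By \ref{facts}(b), the induction hypothesis applies to $B$
and $JB$. Thus $a \in J^j\m + (x)$, and $f$ maps to zero in
$\bigoplus_k J^kB/J^k\q B$. Since $x$ is part of a minimal generating set of $J$, this
ring is $S/(\lambda_x)$, by \eqref{rees} for $B$. So $\lambda_x$ divides $f$.

As $J$ is a reduction of $\m$, none of the primes to be avoided in \ref{facts}(b)
contains the image of $J$ in $\m/\m^2$. So the conditions on $x$ exclude only finitely
many proper subspaces of $J/\m J$. We can therefore choose $p+1$ such elements whose
classes in $J/\m J$ are pairwise linearly independent. Any two of the corresponding
linear forms are part of a system of variables of $S$, so each is a non-zerodivisor
modulo any other. It follows that their product divides $f$. This is impossible,
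because $f$ is a non-zero form of degree $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chi}]
By Proposition \ref{contain} we may take $c = 1$ in Proposition \ref{kill}. So $u$
kills $H^i(W_\m)$ for all $i < d$, and Proposition \ref{chase} applies.
\end{proof}

\end{document}
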